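\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{BRthm}{Benini--Rempe landing theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\s}{{\underline{s}}}
\newcommand{\e}{{\underline{e}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\lchi}{\underline{\chi}}
\newcommand{\Deriv}{\mathrm{D}}
\newcommand{\dist}{\operatorname{dist}}
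\newcommand{\diam}{\operatorname{diam}}

\title[A landing theorem for expanding orbits]{A landing theorem for expanding orbits of entire functions with bounded postsingular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function with bounded postsingular set. Benini and Rempe proved that every repelling periodic point of $f$, and more generally every point of a hyperbolic set, is the landing point of a \emph{filament}, a generalised external ray.

We show that uniform expansion is not needed: every point $z$ with bounded orbit and positive lower Lyapunov exponent $\chi$ is the landing point of a filament. The number of filaments that land exponentially at $z$ lies between $1$ and $C/\chi$, where $C$ depends only on $f$ and on a bound for the orbit. For periodic points, this is an inequality of Pommerenke--Levin--Yoccoz type.

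If $f$ has finite order, we also treat unbounded orbits. It follows that, for every ergodic invariant probability measure of positive entropy, almost every point is the landing point of one or two hairs.
\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial of degree $d\geq2$ with connected Julia set. By the Douady--Hubbard landing theorem, its periodic external rays land, and each repelling or parabolic periodic point receives a finite, non-zero number of periodic rays \cite{DH84,EL89,Hu93}. The second half of this theorem has two well-known refinements. One is quantitative: by the Pommerenke--Levin--Yoccoz inequality \cite{Po86,Le91,Hu93}, at most $2p\log d/\log|\lambda|$ rays land at a repelling point of period $p$ and multiplier $\lambda$. The other dispenses with periodicity: Przytycki \cite{Pr94} showed that almost every point is a landing point, for any ergodic measure with positive Lyapunov exponent.

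Now let $f$ be a transcendental entire function. Its \emph{escaping set} $I(f)$ consists of the points whose orbits tend to infinity, and its \emph{postsingular set} $\PP(f)$ is the closure of the union of the orbits of its singular values. When $\PP(f)$ is bounded, Benini and Rempe \cite{BR20} partition $I(f)$ into unbounded connected sets called \emph{filaments}, which are labelled by \emph{external addresses} (see Section~\ref{sec:tails}). If $f$ has finite order, then every filament is a curve, called a \emph{hair}. Their main results \cite[Theorems~8.1 and~8.2]{BR20} are as follows.

\begin{BRthm}
Suppose that $\PP(f)$ is bounded. Then all periodic filaments land. The number of periodic filaments landing at a repelling or parabolic periodic point is finite and non-zero, and some filament lands at each point of a hyperbolic set.
\end{BRthm}

The aim of this article is to prove both refinements in this setting, for individual orbits and without any restriction on the growth of $f$.

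\subsection*{Expanding orbits}
In \cite{BR20}, landing is defined only for \emph{bounded} addresses, those that use finitely many symbols. We need to allow arbitrary addresses. The following notion agrees with the earlier one for bounded addresses and non-escaping landing points, by \cite[Corollary~6.6]{BR20}.

\begin{defn}[Landing]\label{defn:landing}
A filament $G$ \emph{lands} at $z\in\C\setminus I(f)$ if $z\in\ov G$ and, for every $R>0$,
\[ \eps_n(R):=\sup\{|w-z|\colon w\in G,\ |f^n(w)|\leq R\}\to0\qquad\text{as }n\to\infty, \]
where $\sup\emptyset=0$. It lands \emph{exponentially} if, for every $R$, there is $c>0$ such that $\eps_n(R)\leq e^{-cn}$ for all large $n$.
\end{defn}

Thus the iterates tend to infinity uniformly on $G$ outside each neighbourhood of $z$. It follows that $\ov G=G\cup\{z\}$, and that $\ov G$ is an arc from $z$ to $\infty$ if $G$ is a hair (Lemma~\ref{lem:large} and Proposition~\ref{prop:hairs}). The \emph{lower Lyapunov exponent} of $z$ is
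\[ \lchi(z):=\liminf_{n\to\infty}\frac1n\log|(f^n)'(z)|. \]

\begin{thm}[Landing at expanding orbits]\label{thm:main}
Let $f$ be a transcendental entire function with bounded postsingular set, and let $R>0$. Then there is $C>0$ with the following property. Suppose that $|f^n(z)|\leq R$ for all $n\geq0$ and that $\lchi(z)>0$. Then $z$ is the landing point of a filament. Moreover, the number $N(z)$ of filaments that land exponentially at $z$ satisfies
\[ 1\leq N(z)\leq\frac{C}{\lchi(z)}. \]
\end{thm}

Nothing is assumed about how the orbit approaches the critical points or the postsingular set. The theorem applies to all points of hyperbolic sets, with a uniform bound for $N(z)$. It also applies to every singular value that satisfies the Collet--Eckmann condition. For periodic points it recovers the repelling case of the Benini--Rempe theorem, in a quantitative form.

\begin{cor}[A Yoccoz-type inequality]\label{cor:yoccoz}
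Let $f$, $R$ and $C$ be as above. Let $z$ be a repelling periodic point of period $p$ and multiplier $\lambda$, whose orbit lies in $\{|w|\leq R\}$. Then at least one and at most $Cp/\log|\lambda|$ periodic filaments land at $z$.
\end{cor}

\subsection*{Unbounded orbits}
Let $\Omega$ be the unbounded connected component of $\C\setminus\PP(f)$, and set
\[ X_\eta:=\{w\in\Omega\colon\dist(w,\PP(f))\geq\eta\}. \]

\begin{thm}[Landing away from the postsingular set]\label{thm:unbounded}
Let $f$ be a transcendental entire function with bounded postsingular set, and let $z\notin I(f)$. Suppose that, for some $\eta>0$, the set $\{n\colon f^n(z)\in X_\eta\}$ has positive lower density. If $f$ has finite order, or if the orbit of $z$ is bounded, then some filament lands exponentially at $z$.
\end{thm}

For unbounded orbits of functions of infinite order, both theorems fail; see Remark~\ref{rmk:sharp}.

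\subsection*{Invariant measures}
Both halves of the landing theorem have versions in which periodic orbits are replaced by invariant measures.

\begin{thm}[Landing theorem for invariant measures]\label{thm:measures}
Let $f$ be a transcendental entire function with bounded postsingular set.
\begin{enumerate}[(a)]
\item Let $\nu$ be an ergodic shift-invariant probability measure of positive entropy on the addresses with entries in a given finite set. Then $\nu$-almost every filament lands exponentially.\label{item:forward}
\item Let $\mu$ be an ergodic $f$-invariant probability measure on $\C$. Suppose either that $\mu$ has compact support and $\int\log|f'|\,d\mu>0$, or that $\mu$ has unbounded support and $f$ has finite order. Then $\mu$-almost every point is the landing point of at least one filament, and of at most two if $\mu$ has no atoms.\label{item:converse}
\end{enumerate}
In particular, if $f$ has finite order and $\mu$ is any ergodic probability measure of positive entropy, then $\mu$-almost every point is the landing point of one or two hairs.
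\end{thm}

\subsection*{Earlier work and open questions}
Our existence proof uses Przytycki's idea of \emph{telescopes} \cite{Pr94}. His theorem concerns coding trees of finite degree, where the space of addresses is compact. For a hyperbolic set, Benini and Rempe restore compactness by showing that finitely many symbols suffice. We have no such bound under non-uniform expansion. Instead we follow certain sequences of points, called \emph{threads}, which come from the observation in \cite[Lemma~6.10]{BR20} that consecutive fundamental tails are nested up to small pieces. The step from a convergent thread to a landing filament rests on the fact that threads cannot wind around infinity (Lemma~\ref{lem:winding}).

The upper bound in Theorem~\ref{thm:main} is a discrete length--area argument. A related packing argument for periodic points is in \cite[Section~1]{Pr94}, where it is suggested that it should lead to a Yoccoz-type inequality. Our pull-back estimates use hyperbolic times \cite{Pl72}; compare also \cite{LPS16}. Part~\ref{item:forward} of Theorem~\ref{thm:measures} adapts the area argument for coding trees \cite{PS91}. For exponential maps, a uniform bound on the number of hairs landing at points of a hyperbolic set is due to Benini and Lyubich \cite{BL14}.

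We do not treat parabolic points, nor unbounded postsingular sets (for these, see \cite{BF20}). We do not know whether $\lchi$ can be replaced by the upper exponent in the existence statement. Finally, \cite[Section~12]{BR20} raises the question whether only finitely many filaments land at each point of a hyperbolic set, and proves this for bounded addresses when $f$ has finitely many singular values. For general $f$ our answer is partial. Theorem~\ref{thm:main} bounds the number of those that land exponentially, and Proposition~\ref{prop:triods} bounds the total number outside a countable set of points.

\subsection*{Structure of the paper}
Section~\ref{sec:tails} recalls what we need from \cite{BR20}. Section~\ref{sec:threads} introduces threads and proves a landing criterion, and Section~\ref{sec:telescopes} constructs convergent threads from telescopes. Filaments with a common landing point are counted in Section~\ref{sec:counting}. Theorems~\ref{thm:main} and~\ref{thm:unbounded} are proved in Section~\ref{sec:expanding}, and Theorem~\ref{thm:measures} in Section~\ref{sec:measures}.

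\subsection*{Notation}
Throughout, $f$ is a transcendental entire function and $\PP:=\PP(f)$ is bounded. We write $D_r(w)$ for the open disc of radius $r$ around $w$, and $M(r):=\max_{|w|\leq r}|f(w)|$. The density of the hyperbolic metric of $\Omega$ is $\rho_\Omega$, and $\|\Deriv f\|_\Omega$ is the derivative measured in this metric.

\section{Fundamental tails and cells}\label{sec:tails}

Let $D\supset\PP$ be a sufficiently large disc centred at the origin. Let $\delta$ be an arc from $\partial D$ to $\infty$ that avoids the closure of $f^{-1}(\C\setminus\ov D)$. Set $W_0:=\C\setminus(\ov D\cup\delta)$, and fix a branch $\log$ of the logarithm on $W_0$. The components $F$ of $f^{-1}(W_0)$ are the \emph{fundamental domains}, and $F^\infty\subset W_0$ denotes the unbounded component of $F\setminus\ov D$. An \emph{address} is a sequence $\s=F_0F_1\dots$ of fundamental domains, and $\sigma$ is the shift. We use the following facts from \cite{BR20}.

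\begin{enumerate}[label=(F\arabic*)]
\item\label{F:tails} The components of $f^{-n}(W_0)$ are the \emph{tails of level $n$}. They are unbounded, and only finitely many of them meet a given bounded set. They correspond bijectively to the finite addresses of length $n$, and $\tau_n(\s)$ denotes the tail of the first $n$ entries of $\s$. We have $\tau_0(\s)=W_0$, $\tau_1(\s)=F_0$ and $f(\tau_{n+1}(\s))=\tau_n(\sigma\s)$. The map $f^n\colon\tau_n(\s)\to W_0$ has a conformal inverse $f_\s^{-n}$ (Section~3 there).
\item\label{F:nested} If $w\in\tau_{n+1}(\s)$ and $f^n(w)\in F_n^\infty$, then $w\in\tau_n(\s)$. The set $F\setminus F^\infty$ is always bounded, and is empty for all but finitely many $F$ (Sections~2 and~4).
\item\label{F:filaments} Let $G_\s$ be the set of escaping points that lie in $\tau_n(\s)$ for all large $n$. The non-empty sets $G_\s$ are the \emph{filaments}. They are connected and unbounded, they partition $I(f)$, and $f(G_\s)=G_{\sigma\s}$. The collection of filaments does not depend on $D$ or $\delta$ (Section~4).
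\item\label{F:hyperbolic} The map $f\colon f^{-1}(\Omega)\to\Omega$ is a covering, and $f^{-1}(\Omega)\subset\Omega$. On $f^{-1}(\Omega)$, the derivative $\|\Deriv f(w)\|_\Omega$ exceeds $1$, tends to infinity as $w\to\infty$, and is at least $2$ when $f(w)\notin D$ (Section~3).
\item\label{F:shrinking} If $V\Subset\Omega$ is a disc, then the spherical diameters of the components of $f^{-n}(V)$ tend to zero uniformly as $n\to\infty$ (Corollary~6.3).
\item\label{F:log} If $x,w\in F^\infty$, then $|\log f(x)-\log f(w)|\geq2|\log x-\log w|$ (Section~2).
\item\label{F:fixed} If $E=E^\infty$ is a fundamental domain, then the tails of the address $EEE\dots$ have a common point (Theorem~2.5 and Proposition~4.4).
\end{enumerate}

If $f$ has finite order, then it satisfies a uniform \emph{head-start condition} \cite[Proposition~5.4 and Theorem~5.6]{RRRS11}. For large $D$, this gives an increasing function $\varphi$ with $\varphi(u)>u$ such that, for all fundamental domains $F,\tilde F$ and all $x,w\in F^\infty$ with $f(x),f(w)\in\tilde F^\infty$,
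\begin{equation}\label{eqn:headstart}
|x|>\varphi(|w|)\quad\Longrightarrow\quad|f(x)|>\varphi(|f(w)|).
\end{equation}

Fix $R_0$ such that $D_{R_0}(0)$ contains $\ov D$ and all the sets $F\setminus F^\infty$.

\begin{lem}[Orbits that stay large]\label{lem:large}\mbox{}
\begin{enumerate}[(a)]
\item If $w\in\tau_m(\s)$ and $|f^j(w)|\geq R_0$ for $n\leq j<m$, then $f^j(w)\in F_j^\infty$ and $w\in\tau_j(\s)$ for these $j$.\label{item:back}
\item If $w\in I(f)$ lies in $\ov{\tau_n(\s)}$ for all large $n$, then $w\in G_\s$.\label{item:closed}
\item If $G_\s$ lands at $z$, then $\ov{G_\s}=G_\s\cup\{z\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~\ref{item:back} follows from \ref{F:nested} by downward induction. In~\ref{item:closed}, for large $n$ neither $f^n(w)$ nor $f^{n+1}(w)$ is in $\ov D$, so $f^n(w)\in W_0$. Hence $w$ lies in a tail of level $n$, which must be $\tau_n(\s)$.

Finally, let $w\in\ov{G_\s}\setminus\{z\}$. The iterates tend to infinity uniformly on the part of $G_\s$ in a small neighbourhood of $w$. So $w$ escapes, and by~\ref{item:back} this part lies in $\tau_n(\s)$ for all large $n$. Now apply~\ref{item:closed}.
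\end{proof}

\subsection*{Cells}
Fix a non-periodic point $\zeta\in W_0$ with $|\zeta|>M(R_0)$, and set $\zeta_n(\s):=f_\s^{-n}(\zeta)$. Every preimage of $\zeta$ has modulus greater than $R_0$, and so lies in some $F^\infty$. In particular, $\zeta_{n+1}(\s)\in\tau_n(\s)$.

Let $\pi\colon\D\to\Omega$ be a universal covering with $\pi(0)=\zeta$, and let $\iota\colon W_0\to\D$ be the branch of $\pi^{-1}$ with $\iota(\zeta)=0$. A bounded subset of $W_0$ has bounded image under $\log$, has relatively compact image under $\iota$, and lies in a bounded subdomain of $W_0$. (To see this, straighten $\delta$ by a homeomorphism of the plane.)

By \ref{F:hyperbolic}, there is a holomorphic map $h_{\s,n}\colon\D\to\Omega$ with $f^n\circ h_{\s,n}=\pi$ and $h_{\s,n}\circ\iota=f_\s^{-n}$. Every lift of $\pi$ under $f^n$ is of this form. Let $\Delta_t\subset\D$ be the closed hyperbolic disc of radius $t$ around $0$. We call
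\[ Q_n^t(\s):=h_{\s,n}(\Delta_t) \]
a \emph{$t$-cell of level $n$}. It is compact and connected, it contains $\zeta_n(\s)$, and $f(Q_{n+1}^t(\s))=Q_n^t(\sigma\s)$.

\begin{lem}[Properties of cells]\label{lem:cells}\mbox{}
\begin{enumerate}[(a)]
\item For each $t$, the spherical diameters of the $t$-cells of level $n$ tend to zero uniformly as $n\to\infty$.\label{item:small}
\item For each $R$ there is $t$, independent of $\s$ and $n$, such that every $w\in\tau_n(\s)$ with $|f^n(w)|\leq R$ lies in $Q_n^t(\s)$.\label{item:contain}
\item For each $\eta>0$, the quantity $\Xi_n(\eta):=\inf\{\|\Deriv f^n(w)\|_\Omega\colon w,f^n(w)\in X_\eta\}$ tends to infinity as $n\to\infty$.\label{item:expand}
\end{enumerate}
\end{lem}
\begin{proof}
For~\ref{item:small}, cover $\Delta_t$ by finitely many domains that $\pi$ maps to discs $V\Subset\Omega$, and apply \ref{F:shrinking}. For~\ref{item:contain}, choose $\Delta_t\supset\iota(W_0\cap\ov{D_R(0)})$.

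Consider~\ref{item:expand}. If $|w|$ or $|f^n(w)|$ is large, then the first or last factor of $\|\Deriv f^n(w)\|_\Omega$ is large by \ref{F:hyperbolic}, and the other factors exceed $1$. So we may suppose that both points lie in a fixed compact subset of $\Omega$. Then $w=h_{\s,n}(a)$ for some $\s$ and some $a$ in a fixed disc $\Delta_t$. By~\ref{item:small} and Cauchy's estimate, $|h_{\s,n}'(a)|$ is uniformly small when $n$ is large. Since $f^n\circ h_{\s,n}=\pi$ is a local isometry, the claim follows.
\end{proof}

\section{Threads and a landing criterion}\label{sec:threads}

Fix a bounded domain $K\subset W_0$ containing $\zeta$ and $W_0\cap\ov{D_{M(R_0)}(0)}$, and fix $t_0$ with $\iota(K)\subset\Delta_{t_0}$.

\begin{defn}[Threads]
A \emph{thread} at a finite or infinite address $\s$ is a finite or infinite sequence of points $x_m\in\tau_m(\s)$, $m\geq0$, such that
\[ x_m=\begin{cases}x_{m+1}&\text{if }f^m(x_{m+1})\in F_m^\infty,\\ \zeta_{m+1}(\s)&\text{otherwise.}\end{cases} \]
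In the second case, the thread \emph{jumps} at $m$. The \emph{link} $\ell_m$ is $f_\s^{-(m+1)}(K)$ if the thread jumps at $m$, and $\{x_m\}$ otherwise. For an infinite thread, we set $\Lambda_n:=\bigcup_{m\geq n}\ell_m$.
\end{defn}

By \ref{F:nested}, every point of a tail of level $m$ is the last point $x_m$ of a unique finite thread. We always have $f^m(x_m)\in F_m^\infty$. The link $\ell_m$ is a path-connected subset of $\tau_{m+1}(\s)$ that contains $x_m$ and $x_{m+1}$. If the thread jumps at $m$, then $\ell_m\subset Q_{m+1}^{t_0}(\s)$ and $F_m\neq F_m^\infty$. As there are only finitely many such fundamental domains, there is a constant $R_1$ with
\begin{equation}\label{eqn:jump}
|f^m(x_m)|\leq R_1\qquad\text{whenever the thread jumps at $m$.}
\end{equation}

\begin{lem}[Threads do not wind around infinity]\label{lem:winding}
There is $t_1$ with the following property. If an infinite thread at $\s$ converges to $z\in\C$ and $f^n(z)\in D$, then $Q_n^{t_1}(\s)\cap\Lambda_n\neq\emptyset$.
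\end{lem}
\begin{proof}
Fix two fundamental domains $E$ with $E=E^\infty$. For each of them, take a point $w_E$ as in \ref{F:fixed}, and an arc $\alpha_E$ from $\partial D\setminus\delta$ to $w_E$ that lies in $W_0$ except for its initial point. Choose $R_2$ such that both arcs lie in $D_{R_2}(0)$.

Take $m>n$ with $f^n(x_m)\in D$, and a path $\beta$ from $x_n$ to $x_m$ in $\ell_n\cup\dots\cup\ell_{m-1}$. Then $f^n(\beta)$ begins in $W_0$, ends in $D$, and lies in $\bigcup_{j=1}^{m-n}\tau_j(\sigma^n\s)$. One of our two domains $E$ differs from $F_n$; let $\e=EEE\dots$. The tails of $\e$ form a decreasing sequence by \ref{F:nested}. Hence $\tau_{m-n}(\e)$ lies in $W_0$ and is disjoint from $f^n(\beta)$. Join $w_E$ to $\infty$ within this tail. The union of this curve with $\alpha_E$ contains a cross-cut $\Gamma$ of $W_0$ from $\partial D$ to $\infty$, which can meet $f^n(\beta)$ only inside $D_{R_2}(0)$.

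Let $\beta'$ be the initial piece of $f^n(\beta)$ that ends at its first point in $\ov{D_{R_2}(0)}$. Either $\beta'$ is a single point of $W_0$, or it avoids $\Gamma\cup\ov D$. Set $U:=\log(W_0)$ and continue $\log$ along $\beta'$. The resulting path starts in $U$ and cannot cross the two cross-cuts $\log(\Gamma)\pm2\pi i$ of the half-plane $\exp^{-1}(\C\setminus\ov D)$. So it ends at a point of $\ov U\cup(U+2\pi i)\cup(U-2\pi i)$ with real part at most $\log R_2$. Such points form a bounded set, independent of $\s$ and $n$. Since $\iota\circ\exp$ extends continuously from $U$ to the closed half-plane, the continuation of $\iota$ along $\beta'$ ends in a fixed disc $\Delta_{t_1}$.

The map $h_{\s,n}$ takes this lift of $\beta'$ to the lift of $\beta'$ under $f^n$ that starts at $x_n$. The latter is an initial piece of $\beta$, so $\beta$ meets $Q_n^{t_1}(\s)$.
\end{proof}

\begin{prop}[Landing criterion]\label{prop:criterion}
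Let $(x_m)$ be an infinite thread at $\s$ that jumps infinitely often and converges to $z\in\C\setminus I(f)$. Suppose that the orbit of $z$ lies in $D$, or that $f$ satisfies~\eqref{eqn:headstart}. Then $G_\s$ lands at $z$.

More precisely, for every $R$ there is $t$ such that each $w\in G_\s$ with $|f^n(w)|\leq R$ lies in a $t$-cell of level greater than $n$ that meets $\Lambda_n$.
\end{prop}
\begin{proof}
We may assume that $R\geq R_0$. We first prove a version of the second statement for tails.

\smallskip\noindent\emph{Claim.} There is $t$, depending on $R$, with the following property. Suppose that the thread jumps at $m$, that $w\in\tau_{m+1}(\s)$, and that $|f^n(w)|\leq R$ for some $n\leq m$. Then $w$ lies in a $t$-cell of level greater than $n$ that meets $\Lambda_n$.

\smallskip
Increasing $n$, we may assume that $|f^j(w)|>R$ for $n<j\leq m$. By Lemma~\ref{lem:large}\ref{item:back}, $f^j(w)\in F_j^\infty$ for these $j$, and $w\in\tau_{n+1}(\s)$. As $|f^{n+1}(w)|\leq M(R)$, Lemma~\ref{lem:cells}\ref{item:contain} gives $w\in Q_{n+1}^t(\s)$ for large $t$. We must arrange that this cell meets $\Lambda_n$. If the orbit of $z$ lies in $D$, this holds for $t\geq t_1$ by Lemma~\ref{lem:winding}.

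Suppose instead that~\eqref{eqn:headstart} holds. Since $x:=x_n$ lies in $\tau_{n+1}(\s)\cap\Lambda_n$, it suffices to bound $|f^{n+1}(x)|$ in terms of $R$. If the thread jumps at $n$, then $f^{n+1}(x)=\zeta$. Otherwise let $i\in(n,m]$ be the time of the next jump. Then $x=x_j$ and $f^j(x)\in F_j^\infty$ for $n\leq j\leq i$. If $|f^{n+1}(x)|>\varphi(M(R))$, then repeated use of~\eqref{eqn:headstart}, together with~\eqref{eqn:jump}, shows that
\[ |f^i(w)|<|f^i(x)|\leq R_1. \]
So $|\log f^i(x)-\log f^i(w)|$ is bounded by a constant. By \ref{F:log}, the same constant bounds $|\log f^{n+1}(x)-\log f^{n+1}(w)|$. In every case $|f^{n+1}(x)|$ is bounded in terms of $R$, and the claim is proved.

\smallskip
A point of $G_\s$ lies in $\tau_{m+1}(\s)$ for all large $m$, so the second statement of the proposition follows. By Lemma~\ref{lem:cells}\ref{item:small}, the sets $\Lambda_n$ shrink to $z$, and so do the $t$-cells of level greater than $n$ that meet them. Hence $\eps_n(R)\to0$.

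It remains to show that $z\in\ov{G_\s}$. Let $\eps>0$. For each large jump time $m$, the unbounded domain $\tau_{m+1}(\s)$ contains $x_m\in D_\eps(z)$, and hence contains a point $w_m$ with $|w_m-z|=\eps$. By the claim, for every $R\geq R_0$ there is $n(R)$ such that $|f^n(w_m)|>R$ whenever $n(R)\leq n\leq m$. In particular, $w_m\in\tau_n(\s)$ for $n(R_0)\leq n\leq m$. So any limit point $w$ of $(w_m)$ escapes and lies in $\ov{\tau_n(\s)}$ for all large $n$. By Lemma~\ref{lem:large}\ref{item:closed}, $w\in G_\s$, and $|w-z|=\eps$.
\end{proof}

\subsection*{Hairs}
Recall from \cite[Definition~5.1]{BR20} that a hair $G$ is of one of two kinds. Either it is closed and escapes uniformly, or there is a continuous bijection $\gamma\colon(0,\infty]\to G\cup\{\infty\}$ with $\gamma(\infty)=\infty$ such that each $\gamma([u,\infty))$ escapes uniformly. A hair that lands is of the second kind. When $f$ has finite order, all filaments are hairs \cite[Theorem~1.2]{RRRS11}, \cite[Corollary~5.4]{BR20}. The following argument is adapted from \cite[Corollary~6.7]{BR20}.

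\begin{prop}[Landing of hairs]\label{prop:hairs}
If a hair $G$ lands at $z$, then $\gamma(u)\to z$ as $u\to0$.
\end{prop}
\begin{proof}
The accumulation set $Y\subset G\cup\{z,\infty\}$ of $\gamma(u)$ as $u\to0$ is a continuum containing $z$. Suppose that it is non-degenerate. Then it contains a finite point $\gamma(u_0)$.

Let $\eps>0$ be small. By boundary bumping, $(Y\cup\gamma([u_0,\infty]))\setminus(D_\eps(z)\cup\{\infty\})$ has an unbounded component $Y_\eps$ that meets $\partial D_\eps(z)$. It is a closed subset of $\C$, contained in $G$, which escapes uniformly. The closed, connected, unbounded and uniformly escaping subsets of a filament are linearly ordered by inclusion \cite[Lemma~4.9]{BR20}. Hence $Y_\eps=\gamma([u_\eps,\infty))$ for some $u_\eps$, and $u_\eps\to0$ as $\eps\to0$. It follows that $\gamma((0,u_0))\subset Y$.

Thus every point of $Y$ is a limit of points $\gamma(u)\in Y$ with $u\to0$. So the closed sets $Y\cap(\gamma([1/k,k])\cup\{z,\infty\})$, $k\geq1$, are nowhere dense in $Y$. They cover $Y$, contradicting Baire's theorem.
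\end{proof}

\section{Landing along telescopes}\label{sec:telescopes}

\begin{defn}[Telescopes]
A \emph{telescope} at $z$ consists of integers $1\leq n_1<n_2<\dots$ and sets $B_1\supset B_2\supset\dots$ containing $z$, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:rate} $n_k=O(k)$, and $\diam B_k\to0$ exponentially in $k$.
\item\label{T:chain} For all $t$ and $q$ there is an integer $L(t,q)\geq0$ such that the following holds for all $k$. If a connected union of at most $q$ $t$-cells, each of level at least $n_k+L(t,q)$, meets $B_{k+1}$, then it is contained in $B_k$.
\end{enumerate}
\emph{Seeds} for the telescope are points $y_l\in B_l$, defined for all large $l$, where $y_l$ lies in a tail of level $m_l$, with $m_l\to\infty$ and $m_l=O(l)$.
\end{defn}

Given a telescope, fix an integer $A>\limsup n_k/k$. Then $n_j-Aj\to-\infty$, so we can define
\[ b_k:=\max_{j\geq k}\,\bigl(n_j-A(j-k)\bigr). \]
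Clearly $n_k\leq b_k$, $b_{k+1}\leq b_k+A$ and $b_k=O(k)$. If the maximum is attained at $j$, then $b_j=n_j$. Hence
\begin{equation}\label{eqn:records}
b_k=n_k\qquad\text{for infinitely many $k$.}
\end{equation}

\begin{prop}[Convergent threads]\label{prop:thread}
Suppose that $f^j(z)\in D$ for infinitely many $j$, and that there is a telescope at $z$ with seeds $(y_l)$. Then there are an integer $L$ and an infinite thread at some address $\s$, with infinitely many jumps, such that
\begin{equation}\label{eqn:trapped}
\Lambda_m\subset B_k\qquad\text{whenever }m\geq b_k+L.
\end{equation}
If there is an address $\s'$ with $y_l\in\tau_{m_l}(\s')$ for all $l$, then we may take $\s=\s'$.
\end{prop}
\begin{proof}
Choose an integer $A'$ with $m_l\leq A'l$ for all $l$, and set $q:=A+2A'$ and $L:=L(t_0,q)$. Fix $l$ and consider the finite thread that ends at $x_{m_l}=y_l$. For $k\leq l$, let $i_k\leq m_l$ be minimal such that $\ell_i\subset B_k$ for $i_k\leq i<m_l$. Then $x_{i_k}\in B_k$. For $k<l$, we have $i_k\leq i_{k+1}$, and we claim that
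\begin{equation}\label{eqn:descent}
i_k\leq\max(i_{k+1}-q,\ n_k+L).
\end{equation}
Let $i$ be the right-hand side; we may assume that $i<i_{k+1}$. The links $\ell_i,\dots,\ell_{i_{k+1}-1}$ form a chain of length at most $q$ that ends at $x_{i_{k+1}}\in B_{k+1}$. Those that are not single points lie in $t_0$-cells of level greater than $n_k+L$, and these cells have connected union. By \ref{T:chain}, the whole chain lies in $B_k$. This proves~\eqref{eqn:descent}.

Since $n_k\leq b_k$ and $b_{k+1}\leq b_k+A$, it follows that
\[ i_k-b_k\leq\max(i_{k+1}-b_{k+1}-2A',\ L). \]
As $i_l-b_l\leq A'l$, we conclude that
\begin{equation}\label{eqn:finitetrapped}
i_k\leq b_k+L\qquad\text{for all }k\leq l/2.
\end{equation}

We now let $l\to\infty$, and write $(x_m^l)$ for the thread ending at $y_l$. Fix $m$. Choose $j\geq m$ with $f^j(z)\in D$. Then choose $k$ such that $B_k$ is bounded and $f^j(B_k)\subset D$, and choose $m'>j$ with $m'\geq b_k+L$. For large $l$ we have $x_{m'}^l\in B_k$ by~\eqref{eqn:finitetrapped}. By \ref{F:tails}, there are only finitely many possibilities for the first $m'$ entries of the address of $y_l$.

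Moreover, $f^j(x_{m'}^l)\in D$, whereas $f^j(x_j^l)\in W_0$. So the thread jumps at some time in $[j,m')$. Hence $x_m^l$ is one of the points $\zeta_i$ with $m<i\leq m'$ for the address of $y_l$, and there are only finitely many possibilities for $x_m^l$ as well.

By a diagonal argument, along a subsequence each entry of the address and each point of the thread is eventually constant. The limit is an infinite thread that jumps infinitely often, and~\eqref{eqn:finitetrapped} gives~\eqref{eqn:trapped}. The final statement is clear from the construction.
\end{proof}

\begin{cor}[Telescopes give exponential landing]\label{cor:telescope}
Suppose that there is a telescope with seeds at $z\notin I(f)$. Suppose also that the orbit of $z$ lies in $D$, or that it visits $D$ infinitely often and $f$ satisfies~\eqref{eqn:headstart}. Then some filament lands exponentially at $z$.
\end{cor}
\begin{proof}
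The thread from Proposition~\ref{prop:thread} converges to $z$, so $G_\s$ lands at $z$ by Proposition~\ref{prop:criterion}. Given $R$, let $t$ be as in the latter. Suppose that $n\geq b_{k+1}+L$ and $n\geq n_k+L(t,1)$. Then a $t$-cell of level greater than $n$ that meets $\Lambda_n$ lies in $B_k$, by~\eqref{eqn:trapped} and \ref{T:chain}. So $\eps_n(R)\leq\diam B_k$. As $b_k=O(k)$, the claim follows from \ref{T:rate}.
\end{proof}

\section{Filaments landing together}\label{sec:counting}

Fix $R>0$, and suppose that $\ov{D_R(0)}\subset D$. Let $z$ be a point whose orbit lies in $\ov{D_R(0)}$. The constants in this section depend on $f$, $R$ and the choices of $D$, $\delta$, $\zeta$ and $K$, but not on $z$.

Let $\ZZ:=\bigcup_{n\geq1}f^{-n}(\zeta)$. As $\zeta$ is not periodic, each $x\in\ZZ$ has a unique \emph{level} $n$ with $f^n(x)=\zeta$. We define its \emph{size} and its \emph{relative size} by
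\[ \kappa(x):=\frac1{|(f^n)'(x)|}\qquad\text{and}\qquad\theta(x):=\frac{\kappa(x)}{|x-z|}. \]

\begin{lem}[Distortion and packing]\label{lem:packing}
There are $C_1,C_2>0$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\theta\leq C_1$ on $\ZZ$. If a thread jumps at $m$, then\label{item:distortion}
\[ \log|x_m-z|-\log|x_{m+1}-z|\leq C_1\theta(x_m). \]
\item Let $a,\eps>0$. The sum of $\theta(x)$ over all $x\in\ZZ$ with $a\leq|x-z|\leq ea$ and $\theta(x)\geq\eps$ is at most $C_2/\eps$.\label{item:packing}
\end{enumerate}
\end{lem}
\begin{proof}
Choose a concentric disc $D'\Subset D$ containing $\PP\cup\ov{D_R(0)}$, and consider the half-plane $\mathbb H:=\exp^{-1}(\C\setminus\ov{D'})$. Let $x=\zeta_n(\s)$ with $n\geq1$. The transcendental function $f^n$ has all its singular values in $D'$, so it maps each component of $f^{-n}(\C\setminus\ov{D'})$ as a universal covering. Hence $f_\s^{-n}\circ\exp$ extends from $\log(W_0)$ to a univalent function $g$ on $\mathbb H$. It omits $z$, because $f^n(z)\in D'$. Koebe's $1/4$-theorem gives $\theta(x)\leq C_1$.

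A branch of the logarithm of $g-z$ is also univalent on $\mathbb H$, and its derivative at $\log\zeta$ has modulus $|\zeta|\theta(x)$. As $\log(K)\Subset\mathbb H$, Koebe's distortion theorem shows that it varies by at most $C_1\theta(x)$ on $\log(K)$. This proves~\ref{item:distortion}, since at a jump $x_m=\zeta_{m+1}(\s)$ and $x_{m+1}\in f_\s^{-(m+1)}(K)$.

For~\ref{item:packing}, we show that points of comparable size are separated, regardless of their levels.

\smallskip\noindent\emph{Claim.} There is $c_1>0$ such that distinct points $x,x'\in\ZZ$ with sizes in $[u,3u/2]$ satisfy $|x-x'|\geq c_1u$.

\smallskip
Fix a disc $V\subset W_0$ around $\zeta$ so small that $\rho_\Omega\geq\frac9{10}\rho_\Omega(\zeta)$ on $V$, and that every univalent function $\psi$ on $W_0$ satisfies $|\psi'|\leq\frac{10}9|\psi'(\zeta)|$ on $V$. Let $n\leq n'$ be the levels of $x$ and $x'$, and let $\psi$ be the branch of $f^{-n}$ on $W_0$ with $\psi(\zeta)=x$. By Koebe's theorem, $\psi(V)\supset D_{c_1u}(x)$ for a suitable constant $c_1$. Suppose that $x'=\psi(y)$ with $y\in V$. Then $n'>n$ and $f^{n'-n}(y)=\zeta\notin D$. By \ref{F:hyperbolic}, $\|\Deriv f^{n'-n}(y)\|_\Omega\geq2$, so $|(f^{n'-n})'(y)|\geq\frac95$. Therefore
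\[ \kappa(x')\leq\tfrac59\cdot\tfrac{10}9\,\kappa(x)<\tfrac23\kappa(x), \]
a contradiction. This proves the claim.

\smallskip
The points in~\ref{item:packing} satisfy $\eps a\leq\kappa(x)\leq C_1ea$. Divide them into classes with sizes in $[u,3u/2)$, where $u=(3/2)^i\eps a\leq C_1ea$ and $i\geq0$. By the claim and comparison of areas, such a class has $O(a^2/u^2)$ elements, each of relative size at most $3u/(2a)$. So it contributes $O(a/u)$ to the sum. Summing the geometric series completes the proof.
\end{proof}

\begin{prop}[Length--area inequality]\label{prop:count}
Let $c>0$, and let $(x_m^i)$, $i=1,\dots,N$, be infinite threads at distinct addresses, all converging to $z$. Suppose that there are infinitely many $n$ such that $|x_n^i-z|\leq e^{-cn}$ for all $i$. Then $N\leq4C_1^2C_2/c$.
\end{prop}
\begin{proof}
Choose $m_0$ such that the addresses have distinct initial words of length $m_0$, and such that $|x_m^i-z|<1$ for $m\geq m_0$. The points $x_m^i$, where $m\geq m_0$ is a jump time of the $i$-th thread, are then pairwise distinct elements of $\ZZ$. Note that $x_{m_0}^i\neq z$, since $f^{m_0}(z)\notin W_0$.

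Take a large $n$ as in the hypothesis. For each $i$, let $m(i)\leq n$ be the first $m\geq m_0$ with $|x_m^i-z|\leq e^{-cn}$. By Lemma~\ref{lem:packing}\ref{item:distortion},
\[ cn-O(1)\leq C_1\sum_m\theta(x_m^i), \]
where $m$ runs over the jump times in $[m_0,m(i))$ and $O(1)$ is independent of $n$. The terms with $\theta<\eps:=c/(2C_1)$ contribute at most $cn/2$ to the right-hand side.

All points that occur in these sums lie in $\{e^{-cn}<|w-z|<1\}$. This set is covered by at most $cn+1$ annuli as in Lemma~\ref{lem:packing}\ref{item:packing}. Summing over $i$, we obtain
\[ N\bigl(cn/2-O(1)\bigr)\leq C_1(cn+1)C_2/\eps. \]
Let $n\to\infty$.
\end{proof}

The next fact needs no assumption on orbits or rates.

\begin{prop}[Branch points are countable]\label{prop:triods}
At most countably many points of $\C\setminus I(f)$ are landing points of three or more filaments.
\end{prop}
\begin{proof}
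Suppose that $G$ lands at $w$. By boundary bumping, $\ov G=G\cup\{w\}$ contains a continuum that is irreducible between $w$ and some other point. For three filaments landing at $w$, these continua meet only in $w$, so they form a triod in the sense of Moore. A filament has at most one landing point, so the triods at different points are disjoint. By Moore's theorem \cite{Mo28}, a family of pairwise disjoint triods in the plane is at most countable.
\end{proof}

\section{Landing at expanding orbits}\label{sec:expanding}

We write $z_n:=f^n(z)$. The following lemma shows that pulling back near a critical point costs little more than the derivative predicts.

\begin{lem}[One-step pull-backs]\label{lem:pullback}
Let $R,\eps>0$. There is $r\in(0,1]$ with the following property. Let $|x|\leq R$ with $f'(x)\neq0$, and let $0<u\leq r$. Then the component $U$ of $f^{-1}(D_u(f(x)))$ containing $x$ lies in the disc of radius $e^{-a(x)}u$ around $x$, where
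\[ a(x):=\log|f'(x)|-\eps-\eps\log^+\frac1{|f'(x)|}. \]
\end{lem}
\begin{proof}
As $u\to0$, the diameter of $U$ tends to zero uniformly in $x$. Near a critical point, $f$ has the form $w\mapsto w^d$ in suitable local coordinates. For this model, $\diam U=O(u/|x|^{d-1})$. Indeed, this follows from Koebe's distortion theorem if $u\leq|x|^d/2$. Otherwise $U\subset\{|w|^d<3u\}$ and $u^{1/d}\leq2u/|x|^{d-1}$.

There are only finitely many critical points near $\ov{D_R(0)}$. Hence there is a constant $C_0$ such that $\diam U\leq C_0u/|f'(x)|$ for all $x$ and all small $u$. This proves the lemma when $|f'(x)|^{-\eps}>C_0$. For the remaining $x$, the derivative is bounded away from zero. Then $f^{-1}$ has a branch on a disc of definite radius around $f(x)$ that takes $f(x)$ to $x$, and Koebe's distortion theorem gives the claim for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
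Choose $D\supset\ov{D_R(0)}$, as well as $\delta$, $\zeta$ and $K$, depending only on $f$ and $R$. Choose $H\geq1$ such that $|f'|\leq e^H$ on $\ov{D_{R+1}(0)}$, and write $\chi:=\lchi(z)$.

\smallskip\noindent\emph{Construction of a telescope.}
For large $n$ we have $|(f^n)'(z)|\geq1$, and hence $\sum_{j<n}\log^+(1/|f'(z_j)|)\leq Hn$. Apply Lemma~\ref{lem:pullback} with $\eps=\chi/(4+4H)$, and set
\[ S_n:=\sum_{j<n}\bigl(a(z_j)-\chi/2\bigr). \]
Then $\liminf S_n/n\geq\chi/4$ and $S_{n+1}-S_n\leq H$. Call $n$ \emph{hyperbolic} if $S_n\geq S_j$ for all $j\leq n$. The running maximum of $(S_n)$ increases only at hyperbolic times, and then by at most $H$. So these times have positive lower density.

Let $n$ be hyperbolic. For $j\leq n$, let $U_{j,n}$ be the component of $f^{-(n-j)}(D_r(z_n))$ containing $z_j$. By Lemma~\ref{lem:pullback} and downward induction on $j$, this component lies in the disc around $z_j$ of radius
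\begin{equation}\label{eqn:contraction}
r\exp\Bigl(-\sum_{i=j}^{n-1}a(z_i)\Bigr)\leq re^{-(n-j)\chi/2}.
\end{equation}
Choose hyperbolic times $1\leq n_1<n_2<\dots$ with $n_k=O(k)$ and $n_{k+1}-n_k\geq(2\log2)/\chi$. Set $B_k:=U_{0,n_k}$. By~\eqref{eqn:contraction}, $f^{n_k}(B_{k+1})\subset D_{r/2}(z_{n_k})$. Hence $B_{k+1}\subset B_k$, and \ref{T:rate} holds, again by~\eqref{eqn:contraction}.

Let $Y$ be a union of cells as in \ref{T:chain}, with levels at least $n_k+L$. Then $f^{n_k}(Y)$ is a connected union of at most $q$ $t$-cells of level at least $L$, and it meets $D_{r/2}(z_{n_k})\subset D_{R+1}(0)$. If $L$ is large, depending on $t$ and $q$ but not on $k$, then $\diam f^{n_k}(Y)<r/2$ by Lemma~\ref{lem:cells}\ref{item:small}. So $f^{n_k}(Y)\subset D_r(z_{n_k})$, and $Y\subset B_k$ by connectedness. We have constructed a telescope.

\smallskip\noindent\emph{Existence.}
The orbit of $z$ is bounded and its derivatives are unbounded, so it lies in the Julia set $J(f)$. By Montel's theorem and compactness, there is $j_0$ such that every disc $D_r(x)$ with $x\in J(f)\cap\ov{D_R(0)}$ meets $f^{-j}(W_0)$ for some $j\leq j_0$. Since $B_l$ is bounded, $f^{n_l}$ maps it onto $D_r(z_{n_l})$. Hence $B_l$ meets a tail of level between $n_l$ and $n_l+j_0$. This provides seeds, and $N(z)\geq1$ by Corollary~\ref{cor:telescope}.

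\smallskip\noindent\emph{The upper bound.}
Suppose that $G_\s$ lands exponentially at $z$. Let $c>0$ be such that $\eps_n(R_0)\leq e^{-cn}$ for large $n$. By the choice of $H$, the set $B_l$ contains the disc of radius $re^{-Hn_l}$ around $z$. As $G_\s$ is connected and unbounded and accumulates at $z$, there is $y_l\in G_\s\cap B_l$ with $|y_l-z|=\frac r2e^{-Hn_l}$.

Let $m_l$ be the least integer with $e^{-cm_l}<|y_l-z|$. Then $m_l\to\infty$ and $m_l=O(l)$. For large $l$, we have $|f^n(y_l)|>R_0$ for all $n\geq m_l$, so $y_l\in\tau_{m_l}(\s)$ by Lemma~\ref{lem:large}\ref{item:back}. Thus the $y_l$ are seeds, and Proposition~\ref{prop:thread} gives a thread at the given address $\s$ that satisfies~\eqref{eqn:trapped}.

Now take any $N$ distinct filaments that land exponentially at $z$. Let $L$ be the largest of the constants in~\eqref{eqn:trapped} for their threads $(x_m^i)$. Let $k$ be large with $b_k=n_k$, as in~\eqref{eqn:records}, and set $n:=n_k+L$. By~\eqref{eqn:trapped} and~\eqref{eqn:contraction},
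\[ |x_n^i-z|\leq re^{-\chi n_k/2}\leq e^{-\chi n/3}\qquad(i=1,\dots,N). \]
Proposition~\ref{prop:count} gives $N\leq12C_1^2C_2/\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:yoccoz}]
We have $\lchi(z)=(\log|\lambda|)/p$. If a filament $G$ lands exponentially at $z$, then so does $f^p(G)$. So $f^p$ acts on the finite, non-empty set of these filaments, and one of them is periodic.

For the upper bound, it suffices to show that a periodic filament $G$ landing at $z$ does so exponentially. Let $q$ be a multiple of $p$ with $f^q(G)=G$. There is $\omega>1$ such that $|f^q(w)-z|\geq\omega|w-z|$ near $z$. For each $R'$ and all large $n$, it follows that $\eps_{n+q}(R')\leq\eps_n(R')/\omega$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Choose $D$ to contain the whole orbit of $z$ if this is bounded. Otherwise choose it so that the orbit visits $D$ infinitely often and~\eqref{eqn:headstart} holds. By Corollary~\ref{cor:telescope}, it suffices to find a telescope with seeds.

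The set $X_\eta\cap\ov D$ is compact in $\Omega$, and $\C\setminus\ov D\subset\ov{W_0}$. So there is $r>0$ such that every point of $X_\eta$ has hyperbolic distance less than $r$ from $W_0$. As the hyperbolic metric is complete, every bounded hyperbolic neighbourhood of $X_\eta$ lies in some $X_{\eta'}$. Fix such an $\eta'$ for the $r$-neighbourhood. By Lemma~\ref{lem:cells}\ref{item:expand} and the density hypothesis, we can choose $1\leq n_1<n_2<\dots$ with
\[ z_{n_k}\in X_\eta,\qquad n_k=O(k)\qquad\text{and}\qquad\Xi_{n_{k+1}-n_k}(\eta')\geq2. \]

Let $d_k$ be the hyperbolic distance on the component of $f^{-n_k}(\Omega)$ containing $z$. The $d_k$-length of a path is the $\Omega$-length of its image under $f^{n_k}$. Set $B_k:=\{x\colon d_k(x,z)<r\}$. If a path from $z$ has $d_{k+1}$-length less than $r$, then its images under $f^{n_k}$ and $f^{n_{k+1}}$ both lie in $X_{\eta'}$. Hence
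\[ d_k(x,z)\leq\tfrac12d_{k+1}(x,z)\qquad\text{for }x\in B_{k+1}. \]
So the sets $B_k$ decrease and \ref{T:rate} holds.

Let $Q=h_{\s,m}(\Delta_t)$ be a cell of level $m\geq n_k+L$ that meets $B_k$. By the Schwarz lemma, $f^{n_k}(Q)$ lies within hyperbolic distance $r+2t$ of $z_{n_k}$. So $f^{n_k}(Q)$ and $f^m(Q)=\pi(\Delta_t)$ both lie in a set $X_{\eta''}$, where $\eta''$ depends on $t$ but not on $Q$ or $k$. Hence the $d_k$-diameter of $Q$ is at most $2t/\Xi_{m-n_k}(\eta'')$. This is less than $r/(2q)$ if $L$ is large. Since $d_k(\cdot,z)<r/2$ on $B_{k+1}$, adding one cell at a time proves \ref{T:chain}.

Finally, join $z_{n_l}$ to $W_0$ by a path of hyperbolic length less than $r$, and lift it under $f^{n_l}$ to a path starting at $z$. The lift ends at a point $y_l\in B_l$ that lies in a tail of level $n_l$. These points are seeds.
\end{proof}

\begin{rmk}[Unbounded orbits and infinite order]\label{rmk:sharp}
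By \cite[Theorem~2.3]{Re16}, there is a hyperbolic entire function of disjoint type such that some component of its Julia set contains uncountably many non-escaping points. For such a function, the components of the Julia set are the closures of the filaments \cite[Lemma~4.14 and Remark~4.15]{BR20}. So none of these points is a landing point. On the other hand, the Julia set lies in some $X_\eta$, and $f$ is uniformly expanding on it. Hence each of the points has positive lower exponent and satisfies the density hypothesis of Theorem~\ref{thm:unbounded}.
\end{rmk}

\section{Landing at typical points}\label{sec:measures}

\begin{proof}[Proof of Theorem~\ref{thm:measures}\ref{item:converse} and of the final statement]
If the support of $\mu$ is compact, then almost every orbit stays in it and has lower exponent $\int\log|f'|\,d\mu$, by the ergodic theorem. So Theorem~\ref{thm:main} applies. If the support is unbounded, then $\mu(X_1)>0$. Almost every orbit visits $X_1$ with positive density, and is non-escaping by Poincar\'e recurrence. So Theorem~\ref{thm:unbounded} applies. The statement about measures without atoms follows from Proposition~\ref{prop:triods}.

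An ergodic measure of positive entropy has no atoms. If its support is compact, then its exponent is positive by Ruelle's inequality \cite{Ru78}. Together with Proposition~\ref{prop:hairs}, this gives the final statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}\ref{item:forward}]
Fix $t$. For large $n$, the set $h_{\s,n}(\Delta_{t+1})$ has small spherical diameter. After a rotation of the sphere, the mean value inequality shows that the squared spherical diameter of $Q_n^t(\s)$ is at most a constant times the spherical area of $h_{\s,n}(\Delta_{t+1})$, counted with multiplicity.

Distinct lifts of $\pi$ under $f^n$ take distinct values at each point. So the images of $\Delta_{t+1}$ under all these lifts cover the sphere with multiplicity at most that of $\pi$ on $\Delta_{t+1}$. Therefore, for every $\eps>0$, only $O(e^{2\eps n})$ of the $t$-cells of level $n$ have spherical diameter greater than $e^{-\eps n}$.

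Let $4\eps$ be the entropy of $\nu$. By the Shannon--McMillan--Breiman theorem, for almost every $\s$ and all large $n$, the cylinder of length $n$ containing $\s$ has measure at most $e^{-3\eps n}$. The Borel--Cantelli lemma now shows that, for almost every $\s$ and every $t$,
\begin{equation}\label{eqn:typical}
\text{$Q_n^t(\s)$ has spherical diameter at most $e^{-\eps n}$ for all large $n$.}
\end{equation}
As there are only finitely many symbols, Lemma~\ref{lem:cells}\ref{item:contain} provides $t$ such that $\zeta_{n+1}(\s)\in Q_n^t(\s)$ for all $n$ and $\s$. So, almost surely, $\zeta_n(\s)$ converges exponentially to a point $z(\s)\in\Ch$.

Suppose that $z(\s)=\infty$ with positive probability. Then there are $n_0$ and a set $Y$ of positive measure such that $Q_n^t(\s)\cap D=\emptyset$ for $\s\in Y$ and $n\geq n_0$. By \ref{F:hyperbolic}, for every $\s$ we have
\[ \|\Deriv f^n\|_\Omega\geq2^{\#\{1\leq j\leq n-n_0\colon\sigma^j\s\in Y\}}\qquad\text{on }Q_n^t(\s). \]
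By the ergodic theorem, the hyperbolic diameters of these cells in $\Omega$ decay exponentially for almost every $\s$. So $\zeta_n(\s)$ converges in $\Omega$, a contradiction.

Thus $z(\s)\in\C$ and $z(\sigma\s)=f(z(\s))$ almost surely, and $z(\s)\notin I(f)$ by Poincar\'e recurrence. Since $\s$ is bounded, $z(\s)\in\ov{G_\s}$ by \cite[Proposition~6.5]{BR20}. Let $R\geq R_0$, and let $w\in G_\s$ with $|f^n(w)|\leq R$. Take the largest $n'\geq n$ with $|f^{n'}(w)|\leq R$. By Lemmas~\ref{lem:large}\ref{item:back} and~\ref{lem:cells}\ref{item:contain}, we have $w\in Q_{n'+1}^{t'}(\s)$, where $t'$ depends only on $R$. By~\eqref{eqn:typical}, $|w-z(\s)|=O(e^{-\eps n})$ for large $n$. Hence $G_\s$ lands exponentially at $z(\s)$.
\end{proof}

\end{document}
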